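\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\bar{\mathcal C}}
\newcommand{\bD}{\bar{\mathcal D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hb}{\mathsf h}
\newcommand{\cb}{\mathsf c}
\newcommand{\db}{\mathsf d}
\newcommand{\eb}{\mathsf e}
\newcommand{\ho}{\mathsf H}
\newcommand{\co}{\mathsf C}
\newcommand{\fo}{\mathsf F}
\newcommand{\so}{\mathsf S}

\title{The phase diagram of active spanning trees with bending energy\\ on planar maps}
\author{Claude}
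\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the peanosphere scaling limit of planar maps decorated by an active spanning tree with bending energy, for every activity $y\ge0$ and every bending parameter $z>0$. For $y<2z+1$ the limit is Liouville quantum gravity decorated by $\mathrm{SLE}_\kappa$, where $-\cos(4\pi/\kappa)=(y-z)/(z+1)$. For $y\geq 2z+1$ the two contour functions have the same diffusive limit. On the critical line $y=2z+1$ their difference converges to Brownian motion at the scale $2\pi\sqrt n/\log n$. Throughout the region $y<2z+1$ we also prove the finite-volume scaling limit and sharp asymptotics for the partition function. This answers three questions of Gwynne, Kassel, Miller and Wilson.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

We study the model of Gwynne, Kassel, Miller and Wilson \cite{GKMW}, in which a rooted planar map with a spanning tree has weight $y^{\mathrm{act}}z^{\mathrm{dup}}$. Here $\mathrm{act}$ is the embedding activity of the tree and $\mathrm{dup}$ measures the bending of its Peano curve. The contour functions of the tree and its dual form a walk in $\Z^2$. In the continuum, a planar Brownian motion with correlation $-\cos(4\pi/\kappa)$ encodes a $4/\sqrt\kappa$-quantum cone decorated by space-filling $\mathrm{SLE}_\kappa$ \cite{DMS,GHMS}, and its excursion in the quadrant encodes the corresponding quantum sphere \cite{MS}. Convergence of the walk to these processes is called convergence in the \emph{peanosphere sense}.

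The half-line $z=1$, $y\ge1$ is the self-dual Fortuin--Kasteleyn (FK) model. There Sheffield \cite{She} proved infinite-volume convergence and found a phase transition at $y=3$. The logarithmic correction at $y=3$ was obtained by Da Silva, Hu, Powell and Wong \cite{DHPW}, using an exact solution. Away from this half-line, \cite[Thms.~1.14 and 1.15]{GKMW} prove infinite-volume convergence when $y=0$ and when $y\le1\le z$. In the second region the covariance involves a constant $\chi$, which was known only for $y=0$ or $z=1$.

In finite volume, convergence was proved by Gwynne and Sun \cite{GS2,GS3} for $z=1$ and $1<y<3$. The case $y=z=1$ is a simple random walk and is covered by \cite{DuW}. The case $(y,z)=(0,1)$ is treated in \cite{KMSW} with a different encoding. Metric and conformal limits have recently been announced for FK maps \cite{OA}; these concern only the FK half-line.

The first three open problems of \cite[\S4]{GKMW} ask for the value of $\chi$, for a limit theorem at the remaining values of $(y,z)$, and for a finite-volume limit theorem. We solve the first two completely, and the third for all parameters corresponding to some $\kappa>4$. We also extend the scaling limit of \cite{DHPW} to the whole critical line, by a method which needs no exact solution.

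\subsection{Basic notation}

We write $Q=[0,\infty)^2$, $|x|$ for the $\ell^1$ norm, and $\|\cdot\|_q$ for the $L^q$ norm. The relation $A\preceq B$ means that $A$ is at most a constant times $B$. Constants may depend on the parameters of the model and on the order $q$ of a moment, but never on an initial stack or a starting point. Walks are interpolated linearly.

\subsection{Generalized burger model}

We recall the model of \cite[\S1.3]{GKMW}. A \emph{stack} is a left-infinite word in the letters $\hb$ (hamburger) and $\cb$ (cheeseburger), and its last letter is its \emph{top}. Eight symbols act on stacks. The burgers $\hb,\cb$ are placed on top. The orders $\ho,\co$ consume the topmost burger of the corresponding type, if there is one. The other four symbols are \emph{identified} with one of these by looking at the top. The burger $\db$ and the order $\fo$ take the type of the top, while the burger $\eb$ and the order $\so$ take the other type.

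Fix nonnegative numbers with $p_\fo+p_\so\le1$ and $p_\db+p_\eb<1$. Let $(X_i)_{i\in\Z}$ be i.i.d.\ symbols with $\PP(\theta)=p_\theta/2$ for $\theta\in\{\db,\eb,\fo,\so\}$ and
\[
\PP(\hb)=\PP(\cb)=\frac{1-p_\db-p_\eb}4,\qquad \PP(\ho)=\PP(\co)=\frac{1-p_\fo-p_\so}4 .
\]
Define $y\in[0,\infty]$ and $z\in(0,\infty)$ by
\[
a:=p_\fo-p_\so=\frac{y-1}{y+1},\qquad b:=p_\db-p_\eb=\frac{z-1}{z+1}.
\]
From any initial stack, $X_1,X_2,\dots$ drive a Markov chain of stacks and a walk $Z=(U,V)$. The walk steps by $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$ when the identified symbol is $\hb,\cb,\ho,\co$, respectively. We put
\[
\cC=U+V,\qquad \cD=U-V .
\]
The process $\cC$ is a simple random walk.

By \cite[App.~A]{GKMW}, a.s.\ every symbol of the bi-infinite word is identified, and the burgers not consumed by time $n$ form a stack $\cS_n$ determined by $(X_i)_{i\le n}$. The chain $(\cS_n)$ is stationary, and its law is invariant under exchanging the two types. Its two-sided walk, with $Z_0=0$, encodes the infinite-volume map. Unless an initial stack is mentioned, $Z$ denotes this walk.

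Decorated maps with $n$ edges correspond to words of length $2n$ in $\hb,\cb,\ho,\co$ whose walk goes from $0$ to $0$ inside $Q$ \cite[\S1.4]{GKMW}. Read such a word starting with no burgers. Then $\mathrm{act}$ counts the orders which consume the top burger, and $\mathrm{dup}$ counts the burgers placed on a burger of the same type. The last order is always active, so we use the weight $y^{\mathrm{act}-1}z^{\mathrm{dup}}$, which also makes sense for $y=0$. Let $\mathcal Z_n$ be the total weight and $\PP_n$ the normalized measure.

\subsection{Statement of main results}

Let $B^1,B^2$ be independent standard two-sided Brownian motions. Convergence of paths is in law, for the topology of uniform convergence on compact sets.

\begin{thm}\label{thm-main}
For all $y$ and $z$,
\[
n^{-1/2}(\cC_{nt},\cD_{nt})_{t\in\mathbb R}\longrightarrow (B^1_t,\sigma B^2_t)_{t\in\mathbb R},\qquad \sigma^2=\max\Big\{\frac{2z+1-y}{y+1},\,0\Big\}.
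\]
In particular, for $y<2z+1$ the path $n^{-1/2}Z_{nt}$ converges to a Brownian motion $B$ whose coordinates have variance $\frac{z+1}{2(y+1)}|t|$ and correlation
\begin{equation}\label{eq-kappa}
\frac{y-z}{z+1}=-\cos\frac{4\pi}\kappa,\qquad \kappa\in(4,\infty).
\end{equation}
\end{thm}

Here $\sigma=0$ if $y=\infty$. Note that $\kappa>8$ exactly when $y<z$.

\begin{cor}\label{cor-chi}
The constant $\chi$ of \cite[Thm.~1.15]{GKMW} equals $z+1$.
\end{cor}

\begin{thm}\label{thm-critical}
If $y=2z+1$, then $\E[\cD_n^2]\sim4\pi^2n/(\log n)^2$ and
\[
\Big(\frac{\cC_{nt}}{\sqrt n},\ \frac{\log n}{2\pi\sqrt n}\,\cD_{nt}\Big)_{t\in\mathbb R}\longrightarrow(B^1_t,B^2_t)_{t\in\mathbb R}.
\]
\end{thm}

\begin{thm}\label{thm-finite}
Let $0\le y<2z+1$, and let $\kappa$ and $B$ be as in Theorem~\ref{thm-main}. Under $\PP_n$, the path $(n^{-1/2}Z_{nt})_{t\in[0,2]}$ converges to the excursion of $B$ in $Q$ from $0$ to $0$ of duration $2$. Moreover, for a constant $c(y,z)\in(0,\infty)$,
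\[
\mathcal Z_n\sim c(y,z)\,\big(4(y+1)(z+1)\big)^n\,n^{-1-\kappa/4}.
\]
If $y>0$, the convergence also holds for $X_1\cdots X_{2n}$ conditioned to reduce to the empty word in the sense of \cite{GKMW}.
\end{thm}

For $(y,z)=(0,1),(1,1),(2,1)$ the formula gives the familiar orders $8^nn^{-4}$, $16^nn^{-3}$ and $24^nn^{-5/2}$.

\subsection{Outline}

Section~\ref{sec-main} proves Theorem~\ref{thm-main}. The variance calculation, and the dichotomy between a fair stopped walk and a vanishing variance, go back to \cite[\S3]{She} and were adapted in \cite[\S3.4]{GKMW}. The new step is to cut the past at the \emph{ancestors} of the top burger. This gives i.i.d.\ blocks whose types form a two-state Markov chain, and a renewal equation valid for all parameters.

Section~\ref{sec-critical} proves Theorem~\ref{thm-critical}. The renewal equation expresses the variance in terms of the probability of a long block. The invariance principle in turn gives the decay of this probability in terms of the variance. Together these relations determine both quantities.

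Section~\ref{sec-finite} proves Theorem~\ref{thm-finite} and is independent of Section~\ref{sec-critical}. As in \cite{DW}, we couple with Brownian motion once the walk is at a mesoscopic distance from the boundary. As in \cite{GS3}, we isolate a long middle part of the word. The dependence on the stack is removed by a smoothing lemma for the exit time and position. Section~\ref{sec-open} lists open problems.

\section{Scaling limit for all parameter values}\label{sec-main}

\subsection{Ancestors of the top burger}

Give $\hb,\ho$ the type $+1$ and $\cb,\co$ the type $-1$, and let $s_n$ be the type of the top of $\cS_n$. Define $\omega_n=(\beta_n,\eta_n,\alpha_n)$ as follows: $\beta_n$ is $1$ for a burger and $-1$ for an order; $\eta_ns_{n-1}$ is the identified type of $X_n$; and $\alpha_n$ is the indicator of $X_n\in\{\hb,\cb\}$. Let $\cF_n=\sigma(X_i:i\le n)$. The conditional law of $\omega_n$ given $\cF_{n-1}$ is deterministic. So the $\omega_n$ are i.i.d., and $(\omega_i)_{i>n}$ is independent of $\cF_n$. We have
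\begin{equation}\label{eq-step}
\cD_n-\cD_{n-1}=\beta_n\eta_ns_{n-1},\qquad \E[\eta_n\mid\beta_n=1]=b,\qquad \E[\eta_n\mid\beta_n=-1]=a .
\end{equation}

We will repeatedly use the following \emph{shielding property}. Suppose a burger is produced at time $i$. The time at which it is consumed, and until then the types of all later symbols relative to its own type, are functions of $(\omega_j)_{j>i}$. Indeed, while this burger is present, the top is never below it.

The \emph{parent} of a burger produced at time $i$ is the top of $\cS_{i-1}$. The \emph{ancestors} of time $n$ are the top of $\cS_n$, its parent, and so on. Every burger in $\cS_n$ is an ancestor of time $n$: a burger of $\cS_n$ which is older than a given ancestor was present when that ancestor was produced, so it is no younger than the next one.

Let the $j$th ancestor of time $0$ have type $t_j$ and production time $1-\tau_1-\dots-\tau_j$. The $j$th \emph{block} consists of the $\tau_j$ symbols starting at this time. Within the block, all its burgers except the first are consumed. Let $m_j$ be the number of its orders which consume burgers older than the block. These orders all have type $-t_j$, so
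\begin{equation}\label{eq-block}
\text{the increment of $(\cC,\cD)$ over the $j$th block is }\big(1-m_j,\ t_j(1+m_j)\big).
\end{equation}
Write $\tau=\tau_1$, $\bC_k=\cC_0-\cC_{-k}$, $\bD_k=\cD_0-\cD_{-k}$ and $\cG_k=\sigma(\omega_{1-k},\dots,\omega_0)$. Put
\[
\mu=\E[m_1],\qquad r_k=\E[1-\bC_k;\,\tau>k].
\]

\begin{lem}\label{lem-blocks}
The time $\tau$ is a $(\cG_k)$-stopping time, and $\tau=\min\{k:|\bD_k|>-\bC_k\}$. The pairs $(\tau_j,m_j)$ are i.i.d. The marks $(\eta,\alpha)$ of the ancestors are i.i.d., independent of these pairs, and distributed as $(\eta_0,\alpha_0)$ given $\beta_0=1$. Moreover,
\begin{gather}
r_k=1-\E[m_1;\tau\le k]\ \downarrow\ 1-\mu\ge0,\qquad \E[(1-\bC_k)^2;\tau>k]\le1+\E[\tau\wedge k],\label{eq-r}\\
\PP(\tau>l\mid\cG_k)\preceq\frac{1-\bC_k}{\sqrt{l-k}}\ \text{ on }\{\tau>k\}\text{ for }l>k,\qquad \PP(\tau>2k)\preceq \frac{r_k}{\sqrt k}.\label{eq-tail}
\end{gather}
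\end{lem}
\begin{proof}
The event $\{\tau=k\}$ says that $\beta_{1-k}=1$ and that this burger is on top at time $0$. By shielding, this event and the value of $m_1$ on it depend only on $\beta_{1-k},\omega_{2-k},\dots,\omega_0$. The independence statements follow from the strong Markov property of $\omega_0,\omega_{-1},\dots$.

For $k<\tau$, no burger produced after time $-k$ is present at time $0$. Thus both coordinates of $Z_0-Z_{-k}$ are nonpositive, which means $|\bD_k|\le-\bC_k$. By \eqref{eq-block} this inequality fails at $k=\tau$.

Optional stopping at $\tau\wedge k$ for the martingales $1-\bC_j$ and $(1-\bC_j)^2-j$ gives \eqref{eq-r}. Finally, $\tau>l$ forces the simple random walk $\bC$ to stay nonpositive until time $l$, which gives \eqref{eq-tail}.
\end{proof}

\subsection{Variance of the discrepancy and moment bounds}

Let $g(k)=\E[s_0\bD_k]$ and $f(k)=\E[s_0\bD_{k\wedge\tau}]$.

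\begin{lem}\label{lem-var}
We have
\begin{align}
\E[\cD_n^2]&=n+(b-a)\sum_{k=0}^{n-1}g(k),\label{eq-var}\\
g(k)&=f(k)+b\,\E[g(k-\tau);\tau\le k],\label{eq-renewal}\\
f(k)&=2-r_k-\PP(\tau>k)+\E[s_0\bD_k;\tau>k].\label{eq-f}
\end{align}
The functions $f$ and $g$ are bounded, so $\E[\cD_n^2]\preceq n$.
\end{lem}
\begin{proof}
By \eqref{eq-step} and stationarity, $\E[\cD_{k+1}^2-\cD_k^2]=1+(b-a)g(k)$, which gives \eqref{eq-var}.

On $\{\tau=j\}$ we have $s_0=\eta_{1-j}s_{-j}$. For $j\le k$, the variable $s_{-j}(\bD_k-\bD_j)$ is $\cF_{-j}$-measurable, hence independent of $\cG_j$, and its mean is $g(k-j)$. Also $\E[\eta_{1-j};\tau=j]=b\,\PP(\tau=j)$. This proves \eqref{eq-renewal}.

Equation \eqref{eq-f} follows from $s_0\bD_\tau=1+m_1$ and \eqref{eq-r}. Its last term is at most $r_k\le 1$ in absolute value. So $f$ is bounded, and then so is $g$, because $|b|<1$.
\end{proof}

The first step of the next proof follows \cite[\S3.5]{GKMW}.

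\begin{lem}\label{lem-moments}
For each $q\in\mathbb N$, $\|\max_{0\le j\le n}|Z_j|\|_q\preceq\sqrt n$.
\end{lem}
\begin{proof}
Let $K_n=\max_{0\le j\le n}(U_n-U_j)$, the number of hamburgers in $\cS_n$ produced after time $0$. Fix $k$, and let $I$ be the production time of the $k$th hamburger from the top of $\cS_n$. By shielding, $\{I=i\}$ is the intersection of the event that $X_i$ is identified as $\hb$ with an event $A_i\in\sigma(\omega_{i+1},\dots,\omega_n)$. Hence $\PP(A_i)=4\PP(I=i)$.

If $K_n\ge k$, then $I\ge1$ and $U_n-U_{I-1}=k$. By Lemma~\ref{lem-var} and Chebyshev's inequality,
\[
\PP(K_n\ge k)\le\PP(|U_n|\ge k/2)+\sum_{i=1}^n\PP(A_i)\,\PP(|U_{i-1}|\ge k/2)\preceq n/k^2 .
\]
So $\E K_n\preceq\sqrt n$.

Let $u_k$ be the probability that a new burger survives $k$ further steps, so that $4\E K_n=\sum_{k<n}u_k$. If burgers produced at times $i_1<\dots<i_q$ all survive until $n$, then each survives until time $i_{l+1}-1$, where $i_{l+1}$ is the next time in the list and $i_{q+1}=n+1$. By shielding these events depend on disjoint sets of $\omega$'s. Summing over the gaps gives $\E\binom{K_n}q\le(4\E K_n)^q$, and so $\|K_n\|_q\preceq\sqrt n$.

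The same holds for cheeseburgers. This bounds both coordinates of $Z_n-Z_j$ from above. Their sum is an increment of a simple random walk, so they are also bounded from below.
\end{proof}

\subsection{Dependence on the initial stack}

\begin{lem}\label{lem-forget}
There is a function $N_n$ of $X_1,\dots,X_n$ such that the walks driven by these symbols from any two stacks, started at the same point, stay within distance $2N_n$ until time $n$. For each $q\in\mathbb N$, $\|N_n\|_q\preceq\E[\tau\wedge n]$.
\end{lem}
\begin{proof}
We run a finite \emph{visible stack}, which is empty at time $0$. When it is empty, it accepts the symbols $\hb,\cb$ and ignores all others. When it is nonempty, symbols act on it in the usual way. By induction, it is always the top portion of the true stack, whatever the initial stack. So the identification of $X_{k+1}$ can depend on the initial stack only if the visible stack is empty at time $k$. Let $N_n$ be the number of such $k\in[0,n-1]$. These times form a renewal sequence, so $\E\binom{N_n}q\le(\E N_n)^q$.

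Let $G$ be the index of the first ancestor with $\alpha=1$, and let $J=\tau_1+\dots+\tau_G$. Burgers with $\alpha=1$ produced after time $0$ are visible, and so are children of visible burgers. By stationarity, the visible stack is therefore empty at time $k$ with probability at most $\PP(J>k)$. By Lemma~\ref{lem-blocks}, $G$ is geometric and independent of the $\tau_j$. Hence $\E N_n\le\E[J\wedge n]\le\E[G]\,\E[\tau\wedge n]$.
\end{proof}

We use this lemma through the following \emph{restarting coupling}. Divide time into intervals. At the start of each interval, replace the stack by an independent copy of $\cS_0$, keeping the symbols. The new increments are independent. The increment over an interval of length $l$ has the law of $Z_l$, and differs from the true increment by at most twice a copy of $N_l$.

\subsection{Convergence to correlated Brownian motion}

If $\mu<1$, then $\cC$ has a drift along the line of ancestors while $\cD$ does not. This forces the discrepancy to be small.

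\begin{lem}\label{lem-degenerate}
If $\mu<1$, then $\cD_n/\sqrt n\to0$ in $L^2$. In all cases, $\E[|\bD_k|;\tau>k]\to0$.
\end{lem}
\begin{proof}
If $\mu=1$, the last expectation is at most $r_k\to0$. So assume $\mu<1$.

By Lemma~\ref{lem-blocks}, the types $t_j$ form an irreducible symmetric two-state Markov chain, which up to a global sign is independent of the $m_j$. By \eqref{eq-block} and the strong law, the first $j$ blocks contribute $(1-\mu)j+o(j)$ to $\cC$ and $o(j)$ to $\cD$. Fix $\ep>0$ and put
\[
R_n=\sup_i\big(|\cD_n-\cD_{i-1}|-\ep(\cC_n-\cC_{i-1})\big),
\]
where $i$ runs over the production times of the ancestors of time $n$. Then $R_n$ is a.s.\ finite, and its law does not depend on $n$.

Consider the youngest ancestor of time $n$ whose production time $i$ is at most $0$. It is on top at some time $k\in[0,n]$, so $\cC_k-\cC_{i-1}\le1$ by \eqref{eq-block}. It belongs to $\cS_0$, so it is also an ancestor of time $0$. Therefore
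\[
|\cD_n|\le R_0+R_n+\ep\Big(2+3\max_{0\le k\le n}|\cC_k|\Big).
\]
Thus $\cD_n/\sqrt n\to0$ in probability, and in $L^2$ by Lemma~\ref{lem-moments}.

Now let $l=\lfloor\ep k\rfloor$ with $\ep<1/2$. By independence and \eqref{eq-tail},
\[
\E[|\bD_k-\bD_l|;\tau>l]=\E|\cD_{k-l}|\;\PP(\tau>l)\to0.
\]
Since $|\bD_l|\le1-\bC_l$ on $\{\tau>l\}$, \eqref{eq-r} and \eqref{eq-tail} give
$\E[|\bD_l|;\tau>k]\preceq k^{-1/2}(1+\E[\tau\wedge l])\preceq\sqrt\ep$ for large $k$. Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By \eqref{eq-f} and Lemma~\ref{lem-degenerate}, $f(k)\to1+\mu$. Iterating \eqref{eq-renewal} gives $g(k)\to(1+\mu)/(1-b)$. Hence
\begin{equation}\label{eq-limit}
\lim_{n\to\infty}\frac{\E[\cD_n^2]}n=1+\frac{(b-a)(1+\mu)}{1-b}.
\end{equation}
If $\mu=1$, the right side equals $(2z+1-y)/(y+1)$, which must then be nonnegative. If $\mu<1$, the right side is $0$ by Lemma~\ref{lem-degenerate}. In that case $a>b$, and replacing $\mu$ by $1$ makes the expression strictly negative. We conclude that
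\begin{equation}\label{eq-dichotomy}
\mu=1\quad\Longleftrightarrow\quad y\le2z+1,
\end{equation}
and that the limit \eqref{eq-limit} is $\sigma^2$ in all cases.

Lemma~\ref{lem-moments} gives tightness of the rescaled walks and uniform integrability of their squares. If $\mu<1$, the theorem now follows from Lemma~\ref{lem-degenerate} and Donsker's theorem for $\cC$.

If $\mu=1$, then $\E[\tau\wedge n]=o(\sqrt n)$ by \eqref{eq-r} and \eqref{eq-tail}. By the restarting coupling, every subsequential limit has independent stationary increments. It is continuous and centered, so it is a Brownian motion. Its covariance is determined by $\E[\cC_n^2]=n$, by \eqref{eq-limit}, and by $\E[\cC_n\cD_n]=0$, which holds by symmetry between the types.
\end{proof}

By Lemma~\ref{lem-forget}, for $y\le2z+1$ the convergence on $[0,\infty)$ is uniform over initial stacks.

\begin{proof}[Proof of Corollary~\ref{cor-chi}]
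In \cite[\S3.3]{GKMW}, $\chi$ is defined with $p_\fo=p_\eb=0$. It is the expected number of unmatched symbols in the shortest suffix of the past whose reduction contains an $\hb$ or a $\cb$. In our notation this suffix consists of the first $G$ blocks. Their ancestors all have the same type, so there is no cancellation between blocks. By \eqref{eq-dichotomy},
\[
\chi=\E\sum_{j=1}^G(1+m_j)=\frac{1+\mu}{1-p_\db}=z+1.\qedhere
\]
\end{proof}

\section{Scaling limit on the critical line}\label{sec-critical}

In this section $y=2z+1$. Thus $a-b=(1-b)/2$, $\sigma=0$, and $r_k\to0$ by \eqref{eq-dichotomy}. We first prove Theorem~\ref{thm-critical} with the normalization
\[
v_n=\sqrt{nr_n/2},
\]
and then compute $r_n$. Let $Y_n$ be the supremum of $\max_{j\le n}|\cD_j-\cD_0|$ over all initial stacks. It is a function of $X_1,\dots,X_n$. By Theorem~\ref{thm-main} and Lemmas~\ref{lem-moments} and~\ref{lem-forget}, $\|Y_n\|_2=o(\sqrt n)$.

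\subsection{The discrepancy in a long block}

\begin{lem}\label{lem-cond}
If $k$ and $l$ are powers of two with $k\le2l$, then
\[
\E\Big[\max_{j\le k}|\bD_j|;\,\tau>l\Big]\preceq l^{-1/2}\Big(1+\sum_{i:\,2\le2^i<k}\|Y_{2^i}\|_2\,r_{2^{i-1}}\Big).
\]
\end{lem}
\begin{proof}
The first two steps contribute at most $2\PP(\tau>l)\preceq l^{-1/2}$. Fix $u=2^i<k$. The oscillation of $\bD$ on $[u,2u]$ is at most $2Y$, where $Y$ is a copy of $Y_u$ determined by $X_{1-2u},\dots,X_{-u}$. Let $\Delta$ be the increment of $\cC$ over these symbols. The pair $(Y,\Delta)$, the $\sigma$-algebra $\cG_u$, and $\cF_{-2u}$ are independent.

Suppose $4u\le l$. The event $\tau>l$ forces $\tau>u$ and $\bC\le0$ on $[2u,l]$. Therefore
\[
\E[Y;\tau>l]\preceq l^{-1/2}\,\E[Y(1-\bC_u+|\Delta|);\tau>u]\preceq l^{-1/2}\|Y_u\|_2\big(r_u+\sqrt u\,\PP(\tau>u)\big).
\]
If instead $l/4<u\le l$, then $\E[Y;\tau>l]\le\|Y_u\|_2\,\PP(\tau>u)$. In both cases we finish with \eqref{eq-tail}.
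\end{proof}

\begin{lem}\label{lem-slow}
The sequence $r_k$ is slowly varying, and $\E[|\bD_k|;\tau>k]=o(r_k)$.
\end{lem}
\begin{proof}
We begin with a crude lower bound. Fix a large even integer $L$. For $i\ge i_0$, require that $-\bC$ lie in $[L^i,2L^i]$ at time $L^{2i}$ and stay above $L^i/2$ until time $L^{2i+2}$. Require also that the copy of $Y$ for this time interval be at most $L^i/20$. If $i_0$ is large in terms of $L$, each successive interval meets these requirements with conditional probability at least $c/L$, where $c>0$ is universal.

The last $L^{2i_0}$ symbols before time $0$ can be identified as any prescribed word, with conditional probability bounded below given the earlier symbols. We prescribe a string of pairs $\hb\ho$ followed by $L^{i_0}/2$ pairs $\ho\co$. Then the inequality $|\bD|\le-\bC$ holds throughout. For $L$ large this gives $\PP(\tau>k)\succeq k^{-3/5}$. By \eqref{eq-tail}, $k^{1/4}r_k\to\infty$.

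Let $\rho_j=r_{2^j}$. By \eqref{eq-r}, the bound $m_1\le|\bD_\tau|$, and Lemma~\ref{lem-cond}, there are numbers $\ep_i\to0$ with
\begin{equation}\label{eq-dyadic}
\rho_j-\rho_{j+1}\le\E\Big[\max_{i\le2^{j+1}}|\bD_i|;\,\tau>2^j\Big]\preceq2^{-j/2}+\sum_{i=1}^j\ep_i\,2^{(i-j)/2}\rho_{i-1}.
\end{equation}
Call $j$ a record if $2^{j/4}\rho_j\ge2^{i/4}\rho_i$ for all $i\le j$. There are infinitely many records. Along records, the right side of \eqref{eq-dyadic} is $o(\rho_j)$. So if $j$ is a large record, then $j+1$ is also a record. Hence all large $j$ are records, and $\rho_{j+1}/\rho_j\to1$. Both claims follow from this, from \eqref{eq-dyadic}, and from the monotonicity of $r_k$.
\end{proof}

\subsection{Convergence with an implicit normalization}

\begin{lem}\label{lem-implicit}
We have $\E[\cD_n^2]\sim v_n^2$ and $\|Y_n\|_4\preceq v_n$. Moreover, $(\cC_{nt}/\sqrt n,\cD_{nt}/v_n)$ converges to $(B^1_t,B^2_t)$.
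\end{lem}
\begin{proof}
Put $\tilde g=2/(1-b)-g$. By \eqref{eq-var}, $\E[\cD_n^2]=\frac{1-b}2\sum_{k<n}\tilde g(k)$. The function $\tilde g$ satisfies \eqref{eq-renewal} with $f$ replaced by
\[
\tilde f(k)=2-f(k)+\frac{2b}{1-b}\PP(\tau>k).
\]
By \eqref{eq-f}, \eqref{eq-tail} and Lemma~\ref{lem-slow}, $\tilde f(k)\sim r_k$. So $\tilde F(n):=\sum_{0\le k<n}\tilde f(k)\sim nr_n$. Iteration and dominated convergence give
\[
\sum_{k<n}\tilde g(k)=\sum_{j\ge0}b^j\,\E\big[\tilde F(n-\tau_1-\dots-\tau_j)\big]\sim\frac{nr_n}{1-b}.
\]
This is the first claim.

By \eqref{eq-tail} and slow variation,
\begin{equation}\label{eq-N}
\|N_n\|_4\preceq\E[\tau\wedge n]\preceq\sqrt n\,r_n=o(v_n).
\end{equation}
The restarting coupling with two intervals therefore gives
\[
\|\cD_{2n}\|_4\le\big(2\|\cD_n\|_4^4+6\|\cD_n\|_2^4\big)^{1/4}+o(v_n)\le2^{1/4}\|\cD_n\|_4+O(v_n).
\]
Since $v_{2n}/v_n\to\sqrt2>2^{1/4}$, we obtain $\|\cD_{2^i}\|_4\preceq v_{2^i}$. Decomposing $[0,j]$ into dyadic intervals yields
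\[
\Big\|\max_{j\le n}|\cD_j|\Big\|_4\preceq\sum_{2^i\le n}(n/2^i)^{1/4}v_{2^i}\preceq v_n .
\]
With \eqref{eq-N} this bounds $Y_n$. It also gives tightness, because $(v_{\delta n}/v_n)^4\to\delta^2$, and uniform integrability of squares. By \eqref{eq-N} and the restarting coupling, subsequential limits have independent increments. They are identified as in the proof of Theorem~\ref{thm-main}.
\end{proof}

\subsection{The logarithmic correction}

\begin{proof}[Proof of Theorem~\ref{thm-critical}]
We show that, along powers of two,
\begin{equation}\label{eq-ode}
r_k-r_{2k}=\E\big[|\bD_\tau|-1;\,k<\tau\le2k\big]\sim\frac{\log2}\pi\,\frac{r_kv_k}{\sqrt k}.
\end{equation}
The equality is \eqref{eq-r}, and the term $-1$ is negligible by \eqref{eq-tail}.

Fix $\ep=2^{-i}\le1/4$ and let $k\to\infty$. Implicit constants below do not depend on $\ep$. Define
\[
\mathbb Q_k=\frac{\sqrt k}{r_k}\,\PP\big(\,\cdot\,\cap\{\tau>\ep k\}\big),\qquad \zeta=\frac{1-\bC_{\ep k}}{\sqrt k}.
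\]
By \eqref{eq-tail}, the mass of $\mathbb Q_k$ stays bounded. By \eqref{eq-r}, \eqref{eq-N} and Lemma~\ref{lem-slow},
\begin{equation}\label{eq-Q}
\mathbb Q_k[\zeta]\to1,\qquad \limsup_k\mathbb Q_k[\zeta^2]\preceq\sqrt\ep,\qquad \mathbb Q_k\big[|\bD_{\ep k}|/\sqrt k\big]\to0 .
\end{equation}
Lemmas~\ref{lem-cond} and~\ref{lem-implicit} give
\[
\limsup_k\mathbb Q_k\big[|\bD_{\ep k}|/v_k;\,\tau>k\big]\preceq\lim_k\frac{v_{\ep k}r_{\ep k}}{v_kr_k}=\sqrt\ep .
\]
So we may replace $\bD_\tau$ by $\bD_\tau-\bD_{\ep k}$ in \eqref{eq-ode}, with relative error $O(\sqrt\ep)$.

The increments of $(\bC,\bD)$ after time $\ep k$ are independent of $\cG_{\ep k}$. Rescaled as in Lemma~\ref{lem-implicit}, they converge to $(B^1,B^2)$, and the second coordinate has a uniformly integrable supremum on bounded intervals. Recall that $\tau$ is the first time at which $\bC>-|\bD|$. On $[\ep k,2k]$, the process $\bD/\sqrt k$ tends to $0$ in $\mathbb Q_k$-measure. Hence, along any subsequence on which the law of $\zeta$ converges, $\tau/k-\ep$ converges jointly with these increments to the hitting time of $\zeta$ by $B^1$ (both times being truncated at $2-\ep$). It follows that
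\[
\mathbb Q_k\big[|\bD_\tau-\bD_{\ep k}|/v_k;\,k<\tau\le2k\big]=\mathbb Q_k[\phi(\zeta)]+o(1),
\]
where
\[
\phi(\zeta)=\int_{1-\ep}^{2-\ep}\frac{\zeta e^{-\zeta^2/2t}}{\sqrt{2\pi t^3}}\sqrt{\frac{2t}\pi}\,dt=\frac{\log2}\pi\,\zeta+O(\ep\zeta+\zeta^2).
\]
Using \eqref{eq-Q} and letting $\ep\to0$ proves \eqref{eq-ode}.

Since $v_k/\sqrt k=\sqrt{r_k/2}$, \eqref{eq-ode} implies
\[
r_{2k}^{-1/2}-r_k^{-1/2}\to\frac{\log2}{2\sqrt2\,\pi}.
\]
Therefore $r_n\sim8\pi^2/(\log n)^2$ and $v_n\sim2\pi\sqrt n/\log n$. Lemma~\ref{lem-implicit} completes the proof.
\end{proof}

\section{Scaling limit in finite volume}\label{sec-finite}

In this section $y<2z+1$ and $\nu=\kappa/4>1$. The number $\ep>0$ is arbitrarily small, and constants may depend on it. Start the walk at $(1,0)$, with a hamburger on top of an arbitrary stack, and put
\[
\cE_n=\big\{Z_j\in Q\setminus\{0\}\text{ for all }j\le2n,\ |Z_{2n}|=1\big\},\qquad \pi_n=\PP(\cE_n).
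\]
On $\cE_n$ the rest of the initial stack plays no role. This event describes the words of length $2n+2$ which start with $\hb$ and return to $0$ only at the end. We study these words first.

\subsection{Exponents for the walk in the quadrant}

Let $\Sigma$ be the covariance matrix of $B_1$, where $B$ is the limit in Theorem~\ref{thm-main}. Let $q_t(x,w)$ be the transition density of $B$ killed on leaving $Q$. A linear map turns $B$ into standard Brownian motion and $Q$ into a wedge of angle $\pi/\nu$. The Bessel series for the heat kernel of a wedge \cite[Lem.~1]{BS} gives, for $|x||w|\le t$,
\begin{equation}\label{eq-kernel}
q_t(x,w)=t^{-1-\nu}u(x)u(w)\,e^{-(x^T\Sigma^{-1}x+w^T\Sigma^{-1}w)/2t}\big(1+O(|x||w|/t)\big).
\end{equation}
Here $u$ is homogeneous of degree $\nu$, continuous, and positive inside $Q$. We also use the classical bounds
\begin{equation}\label{eq-bm}
\PP_x\big(B([0,t])\subset Q\big)\preceq(|x|/\sqrt t)^\nu,\qquad q_t(x,w)\preceq t^{-1}(|w|/\sqrt t)^\nu .
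\end{equation}
The second follows from the first by splitting at time $t/2$.

Let $\mathbf B^t_{x,w}$ be the law of the bridge of $B$ from $x$ to $w$ of duration $t$, conditioned to stay in $Q$. As $x,w\to0$ from inside $Q$ and $t\to2$, this law converges to that of the excursion in Theorem~\ref{thm-finite} (see \cite[\S3]{MS} and \cite{GS3} for this process). To see the convergence, recall that Brownian motion started at $x$ and conditioned to stay in a convex wedge for a fixed time converges in law as $x\to0$, and that the endpoint of the limit has a density (\cite[Thm.~2]{Shi}, \cite[Thm.~1.1]{Gar}). The first third and the reversed last third of the bridge are two independent paths of this kind, reweighted by the bounded continuous function $q_{t/3}$ of their endpoints. The middle third is a conditioned bridge between interior points.

Since the invariance principle is uniform in the stack, we can apply it at one scale after another.

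\begin{lem}\label{lem-exponents}
The following hold for every initial stack and starting point $x$.
\begin{enumerate}
\item[(a)] If $|x|\le1$, the walk stays in $Q$ until time $m$ with probability $\preceq m^{-\nu/2+\ep}$.
\item[(b)] For $r\ge1$, the probability that $|Z_j|\le r$ at some time $j\in[m-r^2,m]$ before the walk leaves $Q$ is $\preceq\big(r/(|x|+\sqrt m)\big)^{2+\nu-\ep}$.
\item[(c)] $\pi_n\succeq n^{-1-\nu-\ep}$.
\end{enumerate}
\end{lem}
\begin{proof}
In each part we fix a large integer $L$ and then consider scales $\rho\ge\rho_0(L)$. Brownian estimates pass to the walk by the portmanteau theorem and compactness of the set of rescaled starting data. We use closed events for upper bounds and open events for lower bounds.

(a) Start at $|x|\le\rho$. To reach $|Z|\ge L\rho$ inside $Q$, the walk must either survive for time $L^{2-\ep}\rho^2$ or move by $(L-1)\rho$ within that time. By \eqref{eq-bm} this has probability at most $L^{-\nu+O(\ep)}$. Iterating, the walk reaches distance $R$ inside $Q$ with probability $\preceq R^{-\nu+O(\ep)}$. In $Q$ we have $|Z|=\cC$. The chance that $\cC$ stays in $[0,m^{1/2-\ep}]$ for $m$ steps decays faster than any power of $m$. This gives (a) after renaming $\ep$.

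(b) Start $B$ at $w$, and suppose $\max(|w|,\sqrt t)=L$. Consider the event that $|B|\le1$ at some time in $[t-1,t]$ before $B$ leaves $Q$. If $t\le L^{2-\ep}$, then $|w|=L$, and the probability decays faster than any power of $L$.

Suppose $t>L^{2-\ep}$. After the event occurs, with probability bounded below, $B$ moves by at most $1/2$ until time $t+1$. In that case it stays in $Q-(1,1)$ and ends within bounded distance of the corner. By \eqref{eq-bm}, the event therefore has probability $\preceq t^{-1-\nu/2}\le L^{-2-\nu+O(\ep)}$.

For the walk, $\max(|Z_j|,\sqrt{m-j})$ changes by at most $1$ per step. By the estimate just proved, it descends from $L\rho$ to $\rho$, with the walk in $Q$, with conditional probability at most $L^{-2-\nu+O(\ep)}$. The strong Markov property at successive scales gives (b).

(c) Fix an open ball $\mathcal K$ whose closure lies inside $Q$. Let $\rho_i=\rho_0L^i$ for those $i\ge0$ with $\rho_i^2\le n/2$. Require $Z\in\rho_i\mathcal K$ at the times $\rho_i^2$ and $2n-\rho_i^2$, and require the walk to stay in the interior of $Q$ between these times. By \eqref{eq-kernel}, each outward step costs a factor $\succeq L^{-\nu}$ and each inward step a factor $\succeq L^{-2-\nu}$, with constants independent of $L$. The middle step costs a constant depending on $L$.

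The first and last $\rho_0^2$ steps also cost only a constant. This can be arranged without active orders, so it holds for $y=0$ as well. At the start, produce the required burgers and use up the remaining time with alternating pairs $\hb\co$, $\cb\ho$. At the end, produce $\hb$ and order all cheeseburgers, then produce $\cb$ and order all hamburgers, and then use up the time in the same way. Multiplying these bounds, with $L$ large, gives (c).
\end{proof}

\subsection{Coupling with Brownian motion}

\begin{lem}\label{lem-coupling}
There is $c_1\in(0,1/4)$ such that $\E N_n\preceq n^{1/2-c_1}$, and such that the walk from any stack can be coupled with $B$, started at the same point, with
\[
\PP\Big(\max_{t\le4n}|Z_t-B_t|>n^{1/2-c_1}\Big)\preceq n^{-c_1}.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem-blocks} and stationarity, $\PP(\tau>m)$ is the probability that $Z_j-Z_m\in Q$ for all $0\le j\le m$. Sum Lemma~\ref{lem-exponents}(b), with $r=1$, over the values $x$ of $-Z_m$. This gives $\PP(\tau>m)\preceq m^{-(\nu-\ep)/2}$. Since $\nu>1$, Lemma~\ref{lem-forget} yields $\|N_n\|_2\preceq n^{1/2-c}$ for some $c\in(0,1/2)$.

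By the restarting coupling, $\|\cD_{2l}\|_2=\sqrt2\,\|\cD_l\|_2+O(l^{1/2-c})$. Summing over dyadic multiples of $l$ shows that $Z_l/\sqrt l$ has covariance $\Sigma+O(l^{-c})$. Its third moments are bounded by Lemma~\ref{lem-moments}.

Now restart on $k=\lceil n^{c/2}\rceil$ intervals of length $l=\lfloor n/k\rfloor$. Up to an $L^1$ error $O(n^{1/2-c/2}+k)$, this writes $Z_n$ as a sum of $k$ independent copies of $Z_l$. Apply Lindeberg's replacement argument to a $1$-Lipschitz test function mollified at scale $\lambda$. The resulting error is $O(\lambda+\lambda^{-1}l^{-c}+\lambda^{-2}k^{-1/2})$. Taking $\lambda$ to be a small negative power of $n$, we find that the $L^1$-Wasserstein distance between $Z_n/\sqrt n$ and $B_1$ is $O(n^{-c'})$ for some $c'\in(0,c)$.

Finally, restart on $k\asymp n^{c'/2}$ intervals covering $[0,4n]$. Couple each increment with a Gaussian vector, independently, and fill in Brownian bridges. The accumulated $L^1$ error at the endpoints is $O(k(n/k)^{1/2-c'})$. The largest oscillation of either path on an interval has $L^4$ norm $O(k^{1/4}\sqrt{n/k})$. Both bounds are smaller than $\sqrt n$ by a power of $n$, and Markov's inequality finishes the proof.
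\end{proof}

\subsection{Smoothing of the exit law}

Let $T$ be the first time at which a coordinate of $Z$ is nonpositive. The next lemma says that the exact law of $(T,Z_T)$ hardly depends on the initial stack. The reason is that, shortly before $U$ vanishes, the top of the stack is a thick layer of cheeseburgers. As long as this layer lasts, the successive descents of $U$ are i.i.d.

\begin{lem}\label{lem-smooth}
There is $c_2>0$ with the following property. Let $\psi:\Z\times\Z^2\to[0,1]$ vanish unless its first argument lies in $[m,2m]$. Let $Z,Z'$ start from arbitrary stacks, at points $x,x'$ such that $|x-x'|$ is even and at most $m^{1/2-c_1/2}$. Then
\[
\big|\E\,\psi(T,Z_T)-\E\,\psi(T',Z'_{T'})\big|\preceq m^{-c_2}.
\]
\end{lem}
\begin{proof}
Put
\[
\lambda=m^{c_1/100},\qquad r=m^{1/2-c_1/2},\qquad k=\lceil m^{1/2-c_1/4}\rceil,\qquad R=\lceil\lambda^2k\rceil .
\]
Lemma~\ref{lem-coupling} and the reflection principle give the following for $r\le l\le2k$ and any stack.
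\begin{itemize}
\item[$(*)$] Except with probability $O(1/\lambda)$, a given coordinate decreases by at least $l$ within $\lambda^2l^2$ steps, and during these steps the walk moves by at most $\lambda^2l$.
\end{itemize}

\emph{Step 1: descents over a stack of cheeseburgers.} Start at the origin from the stack $\cdots\cb\cb\cb$. Let $W_i$ be the pair consisting of the hitting time of $-i$ by $U$ and the value of $V$ at that time. At each such time the stack is again $\cdots\cb\cb\cb$, so $(W_i)$ is a random walk. Let $\varphi$ be the characteristic function of $W_1$.

By Theorem~\ref{thm-main}, $W_i$ with its coordinates divided by $i^2$ and $i$ converges in law to the corresponding Brownian pair, which has a density. So $|\varphi(\theta_1/i^2,\theta_2/i)|^i$ converges locally uniformly to a function which is less than $1$ away from the origin. Taking $i\asymp(|\theta_1|^{1/2}+|\theta_2|)^{-1}$ shows that, near the origin,
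\[
|\varphi(\theta)|\le\exp\big(-c(|\theta_1|^{1/2}+|\theta_2|)\big).
\]
The words $\ho$, $\cb\ho$ and $\hb\cb\ho\ho$ show that $W_1$ takes the values $(1,0)$, $(2,1)$ and $(4,1)$. So the differences of its values generate the lattice of pairs $(j,v)$ with $j+v$ even. For such a pair, Fourier inversion gives
\[
\sup_w\big|\PP(W_k=w)-\PP(W_k=w+(j,v))\big|\preceq k^{-3}\big(|j|/k^2+|v|/k\big).
\]
By $(*)$, $W_k$ lies in a box of $O(\lambda^4k^3)$ points except with probability $O(1/\lambda)$. Since $r/k\le\lambda^{-25}$, we obtain
\begin{equation}\label{eq-tv}
d_{\mathrm{TV}}\big(W_k,W_k+(j,v)\big)\preceq1/\lambda\qquad\text{if }j+v\text{ is even},\ |j|\preceq\lambda^2r^2,\ |v|\preceq\lambda^2r .
\end{equation}

\emph{Step 2: the layer is thick.} Drive $Z$ and $Z'$ by the same symbols. By Lemmas~\ref{lem-forget} and~\ref{lem-coupling}, they stay within distance $2r$ until time $2m$, except with probability $O(1/\lambda)$. Let $S$ be the first time at which one of their four coordinates is at most $k$. If $S>2m$, both values of $\psi$ vanish. If $S<m/2$, then by $(*)$ both walks exit before time $m$ except with probability $O(1/\lambda)$, and again both values vanish.

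So suppose $S\in[m/2,2m]$ and, by symmetry, $U_S=k$. We bound the probability that in addition $V_S-\min_{[0,S]}V<3R$. On this event there is $v\in R\Z$ such that $Z$ stays in $(k,v)+Q$ until time $S$ and $|Z_S-(k,v)|\le4R$. Cover $[m/2,2m]$ by $O(m/R^2)$ intervals of length $R^2$. Lemma~\ref{lem-exponents}(b) bounds the probability by a constant times
\[
\frac m{R^2}\sum_{v\in R\Z}\Big(\frac R{|x-(k,v)|+\sqrt m}\Big)^{2+\nu-\ep}\preceq\Big(\frac R{\sqrt m}\Big)^{\nu-1-\ep}.
\]
This is a negative power of $m$, because $\nu>1$.

\emph{Step 3: comparison.} It remains to condition on the past up to time $S$ when the walks have stayed within distance $2r$, $U_S=k$ and $V_S-\min_{[0,S]}V\ge3R$. Let $\hat S,\hat S'\ge S$ be the hitting times of $k$ by $U$ and $U'$. By $(*)$, except with probability $O(1/\lambda)$, they occur within $4\lambda^2r^2$ steps, during which the walks move by at most $2\lambda^2r$.

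Then $V$ is positive on $[0,\hat S]$, and $V_{\hat S}-\min_{[0,\hat S]}V\ge2R$. At time $\hat S$ all hamburgers produced since time $0$ have been consumed. So the top $2R$ burgers are cheeseburgers. Until $V$ drops by $2R$, the walk evolves exactly as it would from the stack $\cdots\cb\cb\cb$. By $(*)$, except with probability $O(1/\lambda)$, $U$ reaches $0$ first.

Thus, up to total variation error $O(1/\lambda)$, the pair $(T,V_T)$ is $(\hat S,V_{\hat S})$ plus an independent copy of $W_k$, and $U_T=0$. The same holds for $Z'$. The difference of $(\hat S,V_{\hat S})$ and $(\hat S',V'_{\hat S'})$ has even coordinate sum, since $|x-x'|$ is even. Now \eqref{eq-tv} proves the lemma.
\end{proof}

\subsection{Convergence to the Brownian excursion}

\begin{lem}\label{lem-primitive}
The sequence $n^{1+\nu}\pi_n$ has a positive finite limit. Conditionally on $\cE_n$, the rescaled walk converges to the excursion of $B$ in $Q$ of duration $2$.
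\end{lem}
\begin{proof}
Set
\[
\delta=\frac{c_1\wedge c_2}{10(2+\nu)},\qquad\delta'=\frac\delta{2(2+\nu)},\qquad m=\lceil n^{1-\delta'}\rceil,\qquad\ell=\lceil n^{1/2-\delta}\rceil .
\]
We treat $\cE_{n'}$ for all $n'\in[n,2n]$ with the same $m$ and $\ell$. Call a quantity \emph{negligible} if it is $O(n^{-1-\nu-c})$ for some fixed $c>0$, uniformly in $n'$. Let $A$ be the event that $Z$ stays in $Q\setminus\{0\}$ until time $m$.

\emph{Step 1: the walk keeps away from the axes.} Let $T_0$ be the first time $j\ge m$ with $U_j\wedge V_j\le\ell$. By Lemma~\ref{lem-coupling}, the walk survives in $Q$ for $\lfloor m/2\rfloor$ steps after $T_0$ with conditional probability $O(\ell/\sqrt m)$. Apply Lemma~\ref{lem-exponents}(a) before time $m$, and Lemma~\ref{lem-exponents}(b) after time $T_0+\lfloor m/2\rfloor$. This gives
\[
\PP(\cE_{n'},\,T_0\le2n'-m)\preceq m^{-\nu/2+\ep}\cdot\frac\ell{\sqrt m}\cdot m^{-1-\nu/2+\ep},
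\]
which is negligible because $\delta'(3/2+\nu)<\delta/2$.

\emph{Step 2: separating the two ends.} Work on $A'=A\cap\{T_0>m\}$. At time $m$ the word has $|Z_m|$ unconsumed burgers. Call the oldest $\ell$ of them the \emph{base}, and let $x_0$ be the vector which counts their types. Let $T\ge T_0$ be the first time after $m$ at which a coordinate of $Z-x_0$ vanishes. Until time $T$ the base is untouched. At time $T$ the burgers above it all have the same type. So the stack at time $T$ is determined by the base and $Z_T$.

Put $s=2n'-2m$. On $\{T\in[2n'-m,2n']\}$, the conditional probability of completing $\cE_{n'}$ after time $T$ therefore has the form $\psi(T-s,Z_T-x_0)$. The function $\psi$ depends on the base but not on $n'$. We set it to $0$ unless its first argument lies in $[m,2m]$ and its second lies in $\partial Q$. Since $|Z_T|\ge\ell$, Lemma~\ref{lem-exponents}(b) gives $\psi\le M$ with $M\preceq\ell^{-2-\nu+\ep}$. By our choice of exponents,
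\begin{equation}\label{eq-budget}
\PP(A)\,M\,(m^{-c_2}+n^{-c_1})\quad\text{is negligible.}
\end{equation}
Let $F$ be a bounded Lipschitz functional of the path $n^{-1/2}(Z-x_0)$ on $[m,s]$, reparametrized linearly by $[0,2]$. By Step~1, up to a negligible error,
\[
\E[F;\cE_{n'}]=\E\big[F\,\psi(T-s,Z_T-x_0);\,A'\big].
\]

\emph{Step 3: passing to Brownian motion.} For $w\in Q$, choose measurably a lattice point within distance $2$ of $w$ whose coordinate sum has the parity of $\ell+1$. This is the parity of the coordinate sum of $Z_s-x_0$. Let $\Phi(w)\in[0,M]$ be the expectation of $\psi$, evaluated at the exit time and position as in Lemma~\ref{lem-smooth}, for the walk started at this point from the stack $\cdots\cb\cb\cb$. By that lemma, on $\{T>s\}$,
\[
\E[\psi(T-s,Z_T-x_0)\mid\cF_s]=\Phi(w)+O(Mm^{-c_2})
\]
for every $w\in Q$ within distance $n^{1/2-c_1}$ of $Z_s-x_0$.

Given the past up to time $m$, couple $Z-x_0$ on $[m,s]$ with $B$ started at $x=Z_m-x_0$, using Lemma~\ref{lem-coupling}. The duration $t=2n'-3m$ is at least $n$, so the minimum of each coordinate of $B$ has density $O(n^{-1/2})$. Hence the events $\{T>s\}$ and $\{B([0,t])\subset Q\}$ agree except with probability $O(n^{-c_1})$. By \eqref{eq-budget}, up to a negligible error,
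\begin{equation}\label{eq-mixture}
\E[F;\cE_{n'}]=\E\Big[\mathbf 1_{A'}\int_Qq_t(x,w)\,\Phi(w)\,\mathbf B^t_{x,w}[F]\,dw\Big].
\end{equation}

We may restrict \eqref{eq-mixture} to $|x|,|w|\le n^{1/2-\delta'/4}$. For $x$ this is a tail bound for the simple random walk $\cC$ at time $m$. For $w$, note that $\Phi(w)$ is at most the probability that a simple random walk descends by $|w|-2$ within $2m$ steps. Both errors decay faster than any power of $n$.

\emph{Step 4: conclusion.} On the restricted range, \eqref{eq-kernel} gives
\[
q_t(x,w)=(2n')^{-1-\nu}u(x)u(w)\big(1+O(n^{-\delta'/2})\big).
\]
Take $F=1$ in \eqref{eq-mixture}. We find $c>0$ and a number $\Gamma_n$, independent of $n'\in[n,2n]$, such that
\[
(n')^{1+\nu}\pi_{n'}=\Gamma_n\big(1+O(n^{-c})\big)+O(n^{-c}).
\]
By Lemma~\ref{lem-exponents}(c), $\Gamma_n\succeq n^{-c/2}$. So the ratio of $(n')^{1+\nu}\pi_{n'}$ to $n^{1+\nu}\pi_n$ is $1+O(n^{-c/2})$. These errors are summable along powers of two, which proves the first claim.

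Now take $n'=n$. Negligible terms are $o(\pi_n)$. So \eqref{eq-mixture} shows that $\E[F\mid\cE_n]$ differs by $o(1)$ from an average of the numbers $\mathbf B^t_{x,w}[F]$, where $x,w=o(\sqrt n)$ and $t\sim2n$. These converge uniformly to the expectation of $F$ under the excursion law.

Finally, $|Z|=\cC$ on $\cE_n$, and $\pi_n$ decays only polynomially. The tail bound for $\cC$ therefore shows that, given $\cE_n$, we have $|Z|\le n^{1/2-\delta'/4}$ on $[0,m]\cup[s,2n]$ with probability tending to $1$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Call a word \emph{primitive} if its walk stays in $Q$ and returns to $0$ only at the end. Let $\Lambda=4(y+1)(z+1)$. In the chain, a duplicate burger has probability $z/(2z+2)$ and a non-duplicate burger has probability $1/(2z+2)$. An active order has probability $y/(2y+2)$ and an inactive order has probability $1/(2y+2)$. So the primitive words of length $2n$ have total weight $2\Lambda^{n-1}\pi_{n-1}$. After deleting the first and last symbols, and up to exchanging types, their law is that of the walk given $\cE_{n-1}$.

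If $y=0$, only primitive words have positive weight, and Lemma~\ref{lem-primitive} proves the theorem.

If $y>0$, decompose a word into primitive factors. This gives
\[
y\Lambda^{-n}\mathcal Z_n=\sum_{k\ge1}f^{*k}_n,\qquad f_n=\frac{1}{z+1}\cdot\frac y{2(y+1)}\,\pi_{n-1}.
\]
The numbers $\frac y{2(y+1)}\pi_{n-1}$ are the probabilities of disjoint events, namely that the walk from $(1,0)$ first hits $0$ at step $2n-1$ without leaving $Q$. So $\bar f:=\sum_nf_n\le1/(z+1)<1$.

For a nonnegative sequence with $f_n\sim cn^{-1-\nu}$ and $\bar f<1$, one has $\sum_kf_n^{*k}\sim f_n/(1-\bar f)^2$ \cite{CNW}. This gives the asymptotics of $\mathcal Z_n$. The words having one primitive factor of length at least $2n-K$ already contribute $f_n\big((1-\bar f)^{-2}-o(1)\big)$, as $n\to\infty$ and then $K\to\infty$. So under $\PP_n$ one primitive factor contains all but a tight number of symbols, and Lemma~\ref{lem-primitive} gives the convergence.

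The word $X_1\cdots X_{2n}$ reduces to the empty word exactly when it splits into primitive factors, each beginning with a symbol $\hb$ or $\cb$. The same argument applies, with $1/(z+1)$ replaced by $(1-p_\db-p_\eb)/2$ in the definition of $f_n$.
\end{proof}

\section{Open problems}\label{sec-open}

\begin{enumerate}
\item We have not proved a finite-volume theorem for $y\ge2z+1$. We expect both contour functions to converge to the same multiple of a Brownian excursion. Section~\ref{sec-finite} relies on $\nu>1$ and does not extend to this range.
\item Find the scaling limit of $\cD$ for $y>2z+1$, where we have shown only that $\cD_n=o(\sqrt n)$.
\item The lattice conjecture of \cite[\S4]{GKMW} remains open. By Corollary~\ref{cor-chi}, its predicted value of $\kappa$ is given by \eqref{eq-kappa}, and it is natural to extend the conjecture to all $y<2z+1$.
\end{enumerate}

\begin{thebibliography}{99}
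\bibitem{BS} R.~Ba\~nuelos and R.~G. Smits. Brownian motion in cones. \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.} 26 (1973).
\bibitem{DHPW} W.~Da Silva, X.~Hu, E.~Powell and M.~D. Wong. Scaling limits of critical FK-decorated random planar maps with $q=4$. arXiv:2511.21480.
\bibitem{DW} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015).
\bibitem{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427 (2021).
\bibitem{DuW} J.~Duraj and V.~Wachtel. Invariance principles for random walks in cones. arXiv:1508.07966.
\bibitem{Gar} R.~Garbit. Brownian motion conditioned to stay in a cone. \emph{J. Math. Kyoto Univ.} 49 (2009). arXiv:0811.4079.
\bibitem{GHMS} E.~Gwynne, N.~Holden, J.~Miller and X.~Sun. Brownian motion correlation in the peanosphere for $\kappa>8$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).
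\bibitem{GKMW} E.~Gwynne, A.~Kassel, J.~Miller and D.~B. Wilson. Active spanning trees with bending energy on planar maps and SLE-decorated Liouville quantum gravity for $\kappa>8$. \emph{Comm. Math. Phys.} 358 (2018). arXiv:1603.09722.
\bibitem{GS2} E.~Gwynne and X.~Sun. Scaling limits for the critical Fortuin--Kasteleyn model on a random planar map II: local estimates and empty reduced word exponent. arXiv:1505.03375.
\bibitem{GS3} E.~Gwynne and X.~Sun. Scaling limits for the critical Fortuin--Kasteleyn model on a random planar map III: finite volume case. arXiv:1510.06346.
\bibitem{KMSW} R.~Kenyon, J.~Miller, S.~Sheffield and D.~B. Wilson. Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$. \emph{Ann. Probab.} 47 (2019).
\bibitem{MS} J.~Miller and S.~Sheffield. Liouville quantum gravity spheres as matings of finite-diameter trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).
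\bibitem{OA} OpenAI. Metric-measure limits of subcritical FK and spanning-tree planar maps; Canonical conformal limits of subcritical FK planar maps; Brownian continuum random tree limits of finite Fortuin--Kasteleyn maps above four. Preprints, github.com/openai/math (2026).
\bibitem{She} S.~Sheffield. Quantum gravity and inventory accumulation. \emph{Ann. Probab.} 44 (2016).
\bibitem{Shi} M.~Shimura. Excursions in a cone for two-dimensional Brownian motion. \emph{J. Math. Kyoto Univ.} 25 (1985).
\end{thebibliography}

\end{document}
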